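\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\LIP}{\mathsf{LIP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\bb}{{\sf b}}
\newcommand{\ee}{{\sf e}}
\newcommand{\DD}{{\sf D}}
\newcommand{\PP}{{\sf P}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Non-uniformly elliptic equations in metric spaces]{Lipschitz regularity for non-uniformly elliptic equations in metric measure spaces}
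\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove local Lipschitz regularity for bounded minimizers of $\int\Phi(|\nabla u|)+fu$ in $\RCD(K,N)$ spaces, without polynomial growth and without uniform ellipticity. If $\Phi$ is superlinear and $f\in L^q$, $q>N$, either half of the usual ellipticity condition is enough. More precisely, a gradient bound follows from the behaviour of $\Phi$ on one bounded interval. For bounded $f$ and minimizers defined on a whole $\RCD(K,\infty)$ space of finite measure, we characterize the convex integrands for which Lipschitz regularity holds. The proofs compare a solution with its Lipschitz envelopes, which turn out to be strict subsolutions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the Lipschitz regularity of solutions of
\begin{equation}\label{eq:pde}
\dv(\Psi(|\nabla u|)\nabla u)=f
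\end{equation}
in a metric measure space $(\X,\sfd,\mm)$ with Ricci curvature bounded below. Solutions are understood as local minimizers (Definition \ref{def:min}) of
\[
\int\big(\Phi(|\nabla u|)+fu\big)\,d\mm,\qquad \Phi'(t)=t\Psi(t).
\]
Throughout, $\Phi:[0,\infty)\to[0,\infty)$ is convex, $\Phi(0)=0$ and $\Phi\not\equiv0$. We write $g$ for its right derivative and measure the ellipticity by
\[
a(t)\coloneqq \frac{t\,g'(t)}{g(t)},
\]
where $g'$ is the a.e.\ derivative of $g$. For the $p$-Laplacian, $a\equiv p-1$.

In $\RCD(K,N)$ spaces with $N<\infty$, Lipschitz regularity for the Laplacian is due to Jiang \cite{Jiang}. Benatti and Violo \cite{BV} treated the $p$-Laplacian in bounded spaces for a range of $p$. The closest result to ours is that of Schulz and Violo \cite[Theorems 1.1 and 1.4]{SV}. They prove that solutions of \eqref{eq:pde} with $f\in L^q$, $q>\max\{N,2\}$, are locally Lipschitz if $\Psi\in C^1(0,\infty)$ and
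\begin{equation}\label{eq:SV}
c\le a(t)\le c^{-1}\quad\text{for }t>0,\qquad\quad c\,t^{p-1}\le g(t)\le c^{-1}t^{p-1}\quad\text{for }t\ge1,
\end{equation}
for some $c>0$ and $p>1$. Our first result removes the growth condition and keeps only one of the two bounds on $a$, in a weakened form.

\begin{thm}[One-sided ellipticity]\label{thm:one}
Let $(\X,\sfd,\mm)$ be an $\RCD(K,N)$ space, $N<\infty$, and let $u$ be a locally bounded local minimizer in an open set $\Omega$, with $f\in L^q(\Omega)$, $N<q\le\infty$. Then $u$ is locally Lipschitz in each of the following cases, the bounds on $a$ being required for a.e.\ large $t$:
\begin{enumerate}[label=\roman*)]
\item $a(t)\ge c\,t^{-\theta}$, with $c>0$ and $0\le\theta<1-N/q$;
\item $\Phi$ is superlinear, $g$ is locally absolutely continuous and $a$ is bounded above;
\item $q=\infty$, $\Phi$ is superlinear and, for some $\gamma\in(0,1)$, either $a(t)\ge e^{-t^\gamma}$, or $g$ is locally absolutely continuous and $a(t)\le e^{t^\gamma}$.
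\end{enumerate}
\end{thm}

Under \eqref{eq:SV}, weak solutions are locally bounded local minimizers (Remark \ref{rem:weak}), so both i) and ii) contain the Lipschitz regularity of \cite{SV}. Case i) applies, for every $q>N$, to $t\log(1+t)$, to $(t-1)_+^p$ and to $e^{e^t}-e$. It also covers some integrands of linear growth, such as $1+t-\sqrt{1+t}$ when $q>2N$.

In $\mathbb R^n$ there is a large literature on non-uniformly elliptic problems; see \cite{MP,BM,EPT} and the references therein. There, as in \cite{SV}, one usually differentiates the equation and applies an iteration of De Giorgi or Moser type to the gradient. This requires some control of the ellipticity ratio at all large values of the gradient. We argue differently, in three steps.
\begin{enumerate}
\item Taking suprema over balls of a fixed radius preserves subsolutions of \eqref{eq:pde}, up to a curvature term (Proposition \ref{prop:propagation}).
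\item For a suitable concave $\omega$, the envelope $\sup_y\{u(y)-\omega(\sfd(\cdot,y))\}$ is therefore a strict subsolution where it exceeds $u$. This forces it to equal $u$ outside a set of exponentially small measure (Proposition \ref{prop:contact}).
\item Once $u$ is close to a Lipschitz function, step (2) can be repeated with a slightly larger slope and a much better rate. The slopes converge.
\end{enumerate}
For the Laplacian, the propagation of one-sided bounds by Hopf--Lax formulas was proved by Mondino and Semola \cite{MS}; see also Gigli \cite{GigliMaps}. Step (1) is a quasilinear counterpart. Step (2) is an integral form of the two-point method of Ishii and Lions \cite{IL}, which Andrews and Clutterbuck \cite{AC} used under Ricci bounds. Its cut-off function depends on the solution, an idea that we borrow from Korevaar \cite{Kor}.

The first two steps need neither ellipticity nor a dimension bound. They involve only the quantities
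\[
\bb(\ell,L)\coloneqq\int_\ell^L\Big(1-\frac{g(t)}{g(L)}\Big)dt,\qquad \bb(L)\coloneqq\bb(0,L)=L-\frac{\Phi(L)}{g(L)},
\]
defined when $g(L)>0$. Note that $\bb(L)\to\infty$ as $L\to\infty$ if and only if
\begin{equation}\label{eq:G}
\lim_{t\to\infty}\big(t\Phi'(t)-\Phi(t)\big)=\infty .
\end{equation}
Indeed both hold if $g$ is unbounded, and the equivalence is clear if $g$ is bounded. Below, $B_r=B_r(x_0)$ for a fixed point $x_0$, and $K^-=\max\{-K,0\}$.

\begin{thm}[Arbitrary convex integrands]\label{thm:convex}
Let $(\X,\sfd,\mm)$ be an $\RCD(K,\infty)$ space and $f\in L^\infty(\mm)$. Let $M,L>0$ be such that $\tau\coloneqq4M/\bb(L)$ is finite, $16\tau\|f\|_\infty<g(L)$ and $4K^-\tau^2\le1$.
\begin{enumerate}[label=\roman*)]
\item If $u$ is a minimizer in $B_{2R}$, $|u|\le M$ and $R\ge24\tau$, then $u$ coincides in $B_{R/4}$ with an $L$-Lipschitz function, outside a set of measure at most $2^{2-R/(128\tau)}\mm(B_R)$.
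\item If $\mm(\X)<\infty$ and $u$ is a minimizer in $\X$ with $|u|\le M$, then $u$ is $L$-Lipschitz.
\end{enumerate}
In particular, under \eqref{eq:G} all bounded minimizers in a space of finite measure are Lipschitz. If \eqref{eq:G} fails, then for some bounded $f$ there is a bounded minimizer in $\X=[-1,1]$ which is not Lipschitz.
\end{thm}

In the form $\int^\infty t\Phi''=\infty$, condition \eqref{eq:G} appears in \cite{BBM} in connection with the Euclidean Dirichlet problem with linear growth.

Step (3) needs a little strict convexity, which we measure by
\[
\ee(\ell)\coloneqq\sup_{0<\alpha\le1}\ \alpha\,\bigg(\frac{|\{t\in[\ell,2\ell]:a(t)\ge\alpha\}|}{\ell}\bigg)^2\in[0,1].
\]
The following is our main result, from which Theorem \ref{thm:one} is deduced.

\begin{thm}[Gradient bound from a single scale]\label{thm:main}
Let $(\X,\sfd,\mm)$ be an $\RCD(K,N)$ space, with $1<N<q\le\infty$, and let $R\le1$. Let $u$ be a minimizer in $B_{2R}$ with $|u|\le M$. Let $\ell>0$ satisfy $g(\ell)>0$, $\ee(\ell)>0$ and
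\[
\|f\|_{L^q(B_{2R})}\le C_f\,g(\ell)\,\mm(B_{2R})^{1/q}.
\]
There is a constant $C$, depending only on $K,N,q,R,M,C_f$, such that if
\begin{equation}\label{eq:criterion}
\ee(\ell)\,\bb(\ell)^{\frac qN-1}\ge C\quad(q<\infty),\qquad\qquad \bb(\ell)\ge C\log\frac2{\ee(\ell)}\quad(q=\infty),
\end{equation}
then $u$ is $2\ell$-Lipschitz in $B_{R/4}$.
\end{thm}

Nothing but convexity is assumed about $\Phi$ beyond $2\ell$. We close with what is sharp in these statements and what we do not prove.
\begin{itemize}
\item[--] The restriction $q>N$ is needed already for the Laplacian in $\mathbb R^N$, $N\ge2$.
\item[--] The threshold for $\theta$ in Theorem \ref{thm:one} cannot be raised when $q=\infty$ or $N=1$. Take $g(t)=1-(1+t)^{-\theta}$, so that $a(t)\sim\theta t^{-\theta}$, and $u'(x)=|x|^{-s}-1$ in $(-1,1)$ with $0<s<1$. Then $u$ is bounded and not Lipschitz, while $f=(1-|x|^{s\theta})'\in L^q$ as soon as $s\theta>1-1/q$.
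\item[--] We do not know whether \eqref{eq:G} alone gives \emph{local} Lipschitz regularity. Criterion \eqref{eq:criterion} misses, for instance, piecewise affine integrands and the borderline case $a(t)\sim1/t$. For these we only obtain Theorem \ref{thm:convex}.
\end{itemize}

\section{Preliminaries}

\subsection{Notations and conventions}
The space $(\X,\sfd,\mm)$ is always $\RCD(K,\infty)$, with $\mm$ of full support and finite on bounded sets. It is a length space, not necessarily locally compact. $\LIP_{bs}(\X)$ is the space of Lipschitz functions with bounded support. Integrals without a differential are with respect to $\mm$, and $s_\pm=\max\{\pm s,0\}$. For a vector field $Z$, ``$\dv Z\ge\psi$ in $O$'' means that $-\int\la Z,\nabla\phi\ra\ge\int\psi\phi$ for all $0\le\phi\in\LIP_{bs}(\X)$ vanishing outside $O$.

\subsection{$\RCD$ spaces}
We use the calculus of \cite{Gigli} and the following known facts.
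\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} A Sobolev function with bounded gradient has a Lipschitz representative. If $z$ is Lipschitz, then $|\nabla z|$ is a.e.\ at most the ascending slope of $z$, and every bounded continuous function which is a.e.\ at least $|\nabla z|$ is an upper gradient of $z$ \cite{AGS1,AGS2,AGS3}.
\item\label{R2} The heat flow $\PP_t$ maps bounded functions to Lipschitz functions, and $|\nabla\PP_tz|\le e^{K^-t}\PP_t|\nabla z|$ \cite{AGS2,Savare}.
\item\label{R3} Let $v\in W^{1,2}(\X)$ with $\Delta v\in L^2$, and set $w=|\nabla v|$. Then $w\in W^{1,2}(\X)$, $w\nabla w=\hess v(\nabla v)$ and $\|\hess v\|_2\le C_K(\|\Delta v\|_2+\|w\|_2)$. Moreover
\begin{equation}\label{eq:bochner0}
-\int\la w\nabla w-\Delta v\nabla v,\nabla(k(w)\phi)\ra\ge\int k(w)\phi\,\big(|\hess v|^2-(\Delta v)^2-K^-w^2\big)
\end{equation}
for $0\le\phi\in W^{1,2}\cap L^\infty$ and $0\le k\in C^1([0,\infty))$ with $(1+t)(k+|k'|)$ bounded.
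\end{enumerate}
For test functions $v$, \eqref{eq:bochner0} is the improved Bochner inequality of \cite{Savare,Gigli} after an integration by parts. The general case follows by dominated convergence from the approximation in \cite[Lemma 2.11]{BV}.

We write $\nu=\nabla v/w$ and $w_\nu=\la\nabla w,\nu\ra$, both zero on $\{w=0\}$. The symmetry of the Hessian gives
\begin{equation}\label{eq:kato}
|\hess v|^2\ge2|\nabla w|^2-w_\nu^2 .
\end{equation}

\subsection{Minimizers and their approximation}
Let $H^{1,1}(\X)$ be the closure of $\LIP_{bs}(\X)$ in the norm $\|z\|_1+\|\nabla z\|_1$. In this space the gradient is well defined and local, and obeys the chain and Leibniz rules \cite[\S3.3.3]{Gigli}. The space contains every $z\in W^{1,p}(\X)$, $p>1$, with $z,|\nabla z|\in L^1$. By density, the gradient bound in \ref{R2} holds in $H^{1,1}(\X)$, and $\PP_tz\to z$ in $H^{1,1}(\X)$ as $t\to0$.

\begin{definition}[Minimizers]\label{def:min}
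A function $u$ is a \emph{minimizer in a ball} $B$ if $\Phi(|\nabla u|)\in L^1(B)$, $\chi u\in H^{1,1}(\X)$ and
\[
\int_B\Phi(|\nabla u|)\le\int_B\big(\Phi(|\nabla(u+\phi)|)+f\phi\big)
\]
for all Lipschitz $\chi$ and all bounded $\phi\in H^{1,1}(\X)$ supported in smaller concentric balls. It is a \emph{local minimizer} in $\Omega$ if it is a minimizer in some ball around each point of $\Omega$. If $\mm(\X)<\infty$, \emph{minimizers in} $\X$ are defined in the same way, with $u\in H^{1,1}(\X)$ and no restriction on the support of $\phi$.
\end{definition}

\begin{rem}\label{rem:weak}
Assume \eqref{eq:SV} and $N<q$, and let $u\in W^{1,p}(\Omega)$ be a weak solution of \eqref{eq:pde} with $f\in L^q$. A perturbation $\phi$ of finite energy belongs to $W^{1,p}$, since $\PP_t\phi$ stays bounded there. Hence $\phi$ can be used as a test function, and $u$ is a local minimizer by convexity. It is locally bounded by the classical De Giorgi--Moser iteration, which needs only doubling and a Poincar\'e inequality.
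\end{rem}

We call $\Phi$ \emph{regular} if $\Psi(t)=g(t)/t$ is smooth, positive, constant near $0$ and near $\infty$, and $g'>0$. We then set
\[
A(\xi)=\Psi(|\xi|)\xi,\qquad\Delta_\Phi v=\dv A(\nabla v).
\]
The differential $A'(\xi)$ is symmetric, with eigenvalues $\Psi(|\xi|)$ and $g'(|\xi|)$. Thus $A$ is Lipschitz and strongly monotone. A \emph{regular pair} $(\Phi,v)$ consists of a regular $\Phi$ and a bounded Lipschitz function $v\in W^{1,2}(\X)$ with $\Delta_\Phi v\in L^2\cap L^\infty$.

The next result reduces everything to estimates for regular pairs. Its proof is postponed to \S\ref{sec:approx}.

\begin{prop}[Approximation]\label{prop:approx}
Let $u$ be a minimizer in $B_{2R}$ with $|u|\le M$ and $f\in L^q(B_{2R})$, $1<q\le\infty$. Let $\lambda>0$, with $\lambda>\|f\|_\infty$ if $q=\infty$. Then there are regular pairs $(\Phi_n,v_n)$ such that $\Phi_n'\to g$ pointwise in $(0,\infty)$, $|v_n|\le M$, $|\Delta_{\Phi_n}v_n|\le2\lambda$ in $B_R$, and
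\[
\mm\big(B_R\cap\{|v_n-u|>1/n\}\big)\le2\big(\|f\|_q/\lambda\big)^q+1/n,
\]
where the first term on the right is zero if $q=\infty$. If $\mm(\X)<\infty$, the same holds with $\X$ in place of both balls.
\end{prop}

\subsection{A Bochner type inequality}
For $\delta\in(0,1]$ set $H(t)=\sqrt{t^2+\delta^2}-\delta$. Given $v$, we use the vector field $\Xi=H'(w)\nu$, which satisfies $|\Xi|\le1$, and the linearized operator $\cL\psi=\dv(A'(\nabla v)\nabla\psi)$.

\begin{lemma}\label{lem:bochner}
Let $\Phi$ be regular and let $v\in W^{1,2}(\X)$ with $F\coloneqq\Delta_\Phi v\in L^2$.
\begin{enumerate}[label=\roman*)]
\item We have $\|\Delta v\|_2\le C_{\Phi,K}(\|F\|_2+\|w\|_2)$. With $a=a(w)$ and $\tilde a=wH''(w)/H'(w)\in(0,1]$,
\begin{equation}\label{eq:div}
F=\Psi(w)\big(\Delta v+(a-1)w_\nu\big),\qquad\dv\Xi=\frac{H'(w)}w\big(\Delta v+(\tilde a-1)w_\nu\big).
\end{equation}
\item If $F\in W^{1,2}(\X)$, then, in duality with non-negative functions in $W^{1,2}(\X)$,
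\begin{equation}\label{eq:bochner}
\cL H(w)\ge\la\Xi,\nabla F\ra-K^-g(w)+g'(w)H''(w)|\nabla w|^2 .
\end{equation}
\item If in addition $v$ and $F$ are bounded and $|\nabla F|\le C(1+w)$, then $v$ is Lipschitz.
\end{enumerate}
\end{lemma}

A local version of i) is proved in \cite[Theorem 1.3]{SV} by Galerkin's method. The global one follows from a standard semigroup argument (cf.\ \cite[Ch.\ IV]{Brezis}).

\begin{proof}
i) Write $\Phi(t)=\frac c2t^2+\Phi_1(t)$ with $c=\inf g'$, so that $\Phi_1$ is convex and non-decreasing. By \ref{R2} and Jensen's inequality, $\int\Phi_1(|\nabla\PP_tv|)\le\int\Phi_1(w)+Ct\|w\|_2^2$ for $t\le1$. By convexity, $\int\Phi(w)-\int\Phi(|\nabla\PP_tv|)\le\|F\|_2\|v-\PP_tv\|_2$. Hence
\[
\frac c{2t}\|v-\PP_tv\|_2^2\le\frac c2\big(\|\nabla v\|_2^2-\|\nabla\PP_tv\|_2^2\big)\le\|F\|_2\|v-\PP_tv\|_2+Ct\|w\|_2^2,
\]
where the first inequality comes from the spectral theorem. So $(v-\PP_tv)/t$ is bounded in $L^2$, which gives the estimate. The Leibniz rule gives \eqref{eq:div}.

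ii) By truncation it suffices to use bounded test functions. Let $k(t)=\Psi(t)H'(t)/t$. From \eqref{eq:div},
\[
A'(\nabla v)\nabla H(w)-F\,\Xi=k(w)(w\nabla w-\Delta v\nabla v),\qquad wk'(w)=(a+\tilde a-2)k(w).
\]
We take the divergence and use \eqref{eq:bochner0} and \eqref{eq:div}. The terms containing $\Delta v$ cancel, and
\begin{align*}
\cL H(w)-\la\Xi,\nabla F\ra&\ge k(w)\big[|\hess v|^2+(a+\tilde a-2)|\nabla w|^2+(a-1)(\tilde a-1)w_\nu^2-K^-w^2\big]\\
&\ge k(w)\big[(a+\tilde a)(|\nabla w|^2-w_\nu^2)+a\tilde a\,w_\nu^2-K^-w^2\big],
\end{align*}
by \eqref{eq:kato}. We conclude because $a+\tilde a\ge a\tilde a$, $ka\tilde a=g'H''$ and $kw^2\le g$.

iii) Let $Z=H(w)+v^2/2$ and $\phi=(Z-s)_+\wedge1$. If $s$ is large, then $w$ is large on $\{\phi>0\}$. On this set $A'(\nabla v)$ is then a constant multiple of the identity, and $\Delta v$ is bounded by \eqref{eq:div}. Using \eqref{eq:bochner} and $\Delta(v^2/2)=w^2+v\Delta v$, we get
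\[
0\ge-\int\la\nabla Z,\nabla\phi\ra\ge\int\phi\,\big(w^2-C(1+w)\big),
\]
with $C$ independent of $s$. So $\phi=0$ for $s$ large, and \ref{R1} applies.
\end{proof}

\section{A priori Estimates}

In this section $\Phi$ is regular, but the final estimates do not depend on its ellipticity constants. We shall use the following observation twice.

\begin{lemma}\label{lem:closure}
Let $0\le\phi\in\LIP_{bs}(\X)$. Let $z_n$ be equi-Lipschitz functions converging pointwise to $z$, with $z_n\ge z-c_n$ for constants $c_n\to0$. Let $Z_n$ be uniformly bounded vector fields such that, in $\{\phi>0\}$, $\dv Z_n\ge-C$ and $Z_n-A(\nabla z_n)\to0$ in measure. Then $\nabla z_n\to\nabla z$ in measure in $\{\phi>0\}$.
\end{lemma}

\begin{proof}
Testing with $\phi(z_n-z+c_n)$ gives $\limsup\int\phi\la A(\nabla z_n),\nabla(z_n-z)\ra\le0$. Moreover $\nabla z_n\rightharpoonup\nabla z$ weakly on bounded sets, and $A$ is strongly monotone.
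\end{proof}

\subsection{Suprema over balls}
For a bounded Lipschitz function $v$ we set
\[
V_t(x)\coloneqq\sup\{v(y):\sfd(x,y)\le t\}.
\]
Since $\X$ is a length space, $V$ is Lipschitz in $(x,t)$. Also $V_{t+s}(x)\ge V_t(y)$ whenever $\sfd(x,y)\le s$, so \ref{R1} gives $\partial_tV_t\ge|\nabla V_t|$ a.e.

\begin{prop}[Propagation of subsolutions]\label{prop:propagation}
Let $(\Phi,v)$ be a regular pair with $\Delta_\Phi v\ge-\lambda$ in $B_R$. Then, for a.e.\ $t\in(0,R)$, we have $\partial_tV_t=|\nabla V_t|$ a.e.\ and
\begin{equation}\label{eq:propagation}
\Delta_\Phi V_t\ge-\lambda-K^-t\,g(|\nabla V_t|)\qquad\text{in }B_{R-t}.
\end{equation}
\end{prop}

\begin{proof}
For $\eps,\delta\in(0,1]$ we consider, for $t\in[0,R]$, the viscous problem
\[
\dot U=H(|\nabla U|)+\eps\Delta_\Phi U,\qquad U_0=v .
\]
In this proof $w,\nu,F,\Xi,\cL$ refer to $U$, and $\DD\coloneqq\partial_t-\la\Xi,\nabla\,\cdot\,\ra$. Constants may depend on $\Phi,v,K,R$, but not on $\eps$.

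\smallskip\noindent 1. \emph{Existence}: For $\mu$ large, the map $U\mapsto\mu U-H(|\nabla U|)-\eps\Delta_\Phi U$ is Lipschitz and strongly monotone from $W^{1,2}(\X)$ to its dual. Its restriction to $L^2$ is therefore maximal monotone, and $v$ lies in its domain. By \cite[Ch.\ III]{Brezis} there is a solution which is Lipschitz in time with values in $L^2$. The energy estimate for $U_{t+s}-U_t$ then gives $\dot U\in L^2(0,R;W^{1,2})$. By Lemma \ref{lem:bochner}-i) and \ref{R3}, $w$ and $F=(\dot U-H(w))/\eps$ belong to the same space. Differentiating in time, we find $\partial_tF=\cL\dot U$ in the dual of $W^{1,2}$, and $\partial_tw=\la\nu,\nabla\dot U\ra$. Together with \eqref{eq:bochner}, this gives
\begin{equation}\label{eq:evol}
\DD\dot U=\eps\cL\dot U,\qquad|\DD w|\le\eps|\nabla F|,\qquad\DD F\ge\eps\cL F-K^-g(w)+g'(w)H''(w)|\nabla w|^2 .
\end{equation}

\smallskip\noindent 2. \emph{Bounds independent of $\eps$ and $\delta$}: The weak maximum principle for the first equation in \eqref{eq:evol} gives $|\dot U|\le C$. Hence $w\le1+H(w)\le C+F_-$, and so $\DD F\ge\eps\cL F-C(1+F_-)$. Let $y'=C(1+y)$ with $y(0)=\|\Delta_\Phi v\|_\infty$. Testing with $(F+y(t))_-$ and applying Gronwall's lemma, we get $F\ge-y$. Thus
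\begin{equation}\label{eq:bounds}
F\ge-C,\qquad w+|\dot U|+\eps|F|\le C,\qquad\int_{B_r}|F|\le C_r,
\end{equation}
where the last bound follows from the others by testing $F=\dv A(\nabla U)$ with a cut-off function.

The function $\tilde U=U+(\delta+C\eps)t$ satisfies $|\nabla\tilde U|\le\partial_t\tilde U$. So do its averages over short time intervals, whose time derivatives are continuous. By \ref{R1}, $t\mapsto\tilde U_t(\gamma_t)$ is non-decreasing for every $1$-Lipschitz curve $\gamma$. Therefore
\begin{equation}\label{eq:lower}
U_t\ge V_t-(\delta+C\eps)t .
\end{equation}

\smallskip\noindent 3. \emph{An exponential estimate}: Fix $\delta$, on which the constants may now depend. Set $Z=F+K^-t\,g(w)$. By \eqref{eq:evol}, \eqref{eq:bounds} and \eqref{eq:div},
\[
\DD Z\ge\eps\cL F+c|\nabla w|^2-C\eps|\nabla F|,\qquad\dv\Xi\ge-C(1+|\nabla w|),
\]
with $c>0$. Let $\eta=(r-t-\sfd(x_0,\cdot))_+$, so that $\DD\eta\le0$. Let $\beta\ge1$, and let $\psi$ be bounded and Lipschitz on $\X\times[0,R]$, uniformly in $\eps$. Then $Y\coloneqq\psi-\beta Z$ is bounded above uniformly in $\eps$. The chain rule in time and an integration by parts give
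\begin{align*}
\frac d{dt}\int\eta^2e^Y&\le\int\eta^2e^Y\big(\DD\psi-\dv\Xi-c\beta|\nabla w|^2+C\beta\eps|\nabla F|\big)\\
&\quad+\beta\eps\int\la A'(\nabla U)\nabla F,\nabla(\eta^2e^Y)\ra .
\end{align*}
We have $|\nabla Y+\beta\nabla F|\le|\nabla\psi|+C\beta|\nabla w|$. By the ellipticity of $A'$ and Young's inequality, the terms containing $\eps$ add up to at most $C_{\beta,\psi,r}\,\eps\int_{B_r}e^Y(1+\eta^2|\nabla w|^2)$. For $\eps$ small, the term $-c\beta|\nabla w|^2$ absorbs all the other occurrences of $\nabla w$. We obtain
\begin{equation}\label{eq:exp}
\frac d{dt}\int\eta^2e^Y\le\int\eta^2e^Y(C_0+\DD\psi)+C_{\beta,\psi,r}\,\eps,
\end{equation}
where $C_0$ does not depend on $\beta$ or $\psi$.

\smallskip\noindent 4. \emph{Letting $\eps\to0$}: First take $\beta=1$, any $r$, and $\psi=n(U-V)$ with $n\in\mathbb N$. Since $\partial_tV\ge H(|\nabla V|)$ and $\xi\mapsto H(|\xi|)$ is convex, $\DD\psi\le n\eps F$. Moreover $Fe^Y\le C_n$. Hence \eqref{eq:exp} bounds $\limsup_{\eps\to0}\int\eta^2e^Y$ independently of $n$. As $n(U-V)_+\le e^Y+|Z|$, we deduce from \eqref{eq:bounds} that $(U_t-V_t)_+\to0$ in $L^1$ on bounded sets. The functions are equi-Lipschitz, so the convergence is also pointwise.

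Next take $r=R$, any $\beta$, and $\psi=-\beta\lambda$. At $t=0$ we have $Y\le0$ in $B_R$, so $\limsup_{\eps\to0}\int\eta^2e^Y$ is bounded independently of $\beta$. The functions $(Z+\lambda)_-$ are uniformly bounded and at most $e^Y/\beta$. Hence they tend to zero in $L^1(B_{R-t})$.

\smallskip\noindent 5. \emph{Conclusion}: By Step 4 and \eqref{eq:lower}, along a diagonal sequence $\delta,\eps\to0$ we have $U\to V$ pointwise and $(Z+\lambda)_-\to0$ in $L^1(B_{R-t})$ for a.e.\ $t$. By Lemma \ref{lem:closure}, $\nabla U_t\to\nabla V_t$ in measure on bounded sets, and \eqref{eq:propagation} follows. Finally $|\dot U-w|\le\delta+\eps|F|\to0$ in $L^1$ on bounded sets, so $\partial_tV_t=|\nabla V_t|$.
\end{proof}

\subsection{Envelopes are strict subsolutions}

\begin{lemma}\label{lem:gain}
Let $(\Phi,v)$ be a regular pair with $\Delta_\Phi v\ge-\lambda$ in $B_R$. Let $T<R$ and $L,\kappa>0$, and let $\omega\in C^1([0,T])$ satisfy $\omega(0)=0$, $\omega'\ge0$ and $g(\omega'(t))=g(L)-\kappa t$. Set
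\[
G_t=V_t-\omega(t),\qquad W=\max_{0\le t\le T}G_t .
\]
If $0\le\phi\in\LIP_{bs}(\X)$ vanishes outside $B_{R-T}\cap\{W\ge G_0\vee G_T+s\}$ for some $s>0$, then
\[
-\int\la A(\nabla W),\nabla\phi\ra\ge\big(\kappa-\lambda-K^-Tg(L)\big)\int\phi .
\]
\end{lemma}

\begin{proof}
The functions $W_\beta=\beta^{-1}\log\int_0^Te^{\beta G_t}dt$ are equi-Lipschitz and converge uniformly to $W$ as $\beta\to\infty$. At each point of $\X$, $\pi_t=e^{\beta(G_t-W_\beta)}$ is a probability density on $[0,T]$. By assumption, $\pi_0,\pi_T\to0$ uniformly on $\{\phi>0\}$. Put
\[
\xi_t=\nabla V_t,\qquad\bar\xi=\nabla W_\beta=\int_0^T\xi_t\,\pi_t\,dt,\qquad Z_\beta=\int_0^TA(\xi_t)\,\pi_t\,dt .
\]
Since $\nabla\pi_t=\beta\pi_t(\xi_t-\bar\xi)$, multiplying \eqref{eq:propagation} by $\pi_t$ and integrating in $t$ gives, in $B_{R-T}$,
\begin{equation}\label{eq:Zbeta}
\dv Z_\beta\ge\beta Q-\lambda-K^-T\!\int_0^T\!g(|\xi_t|)\pi_t\,dt,\qquad Q\coloneqq\int_0^T\!\la A(\xi_t)-A(\bar\xi),\xi_t-\bar\xi\ra\pi_t\,dt\ge0 .
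\end{equation}
For every $z\ge0$ we have
\[
\la A(\xi_t)-A(\bar\xi),\xi_t-\bar\xi\ra\ge\big(g(|\xi_t|)-g(|\bar\xi|)\big)\big(|\xi_t|-|\bar\xi|\big)\ge\big(g(z)-g(|\bar\xi|)\big)\big(|\xi_t|-z\big).
\]
The first inequality is Cauchy--Schwarz. The second holds because the last expression is positive only if $z$ lies between $|\bar\xi|$ and $|\xi_t|$. We take $z=\omega'(t)$ and note that $\beta(|\xi_t|-\omega')\pi_t=\partial_t\pi_t$. Integrating by parts in $t$, we get, uniformly on $\{\phi>0\}$,
\[
\beta Q\ge\int_0^T\big(g(\omega')-g(|\bar\xi|)\big)\partial_t\pi_t\,dt=\kappa+o(1),\qquad|\bar\xi|\le\int_0^T\omega'\pi_t\,dt+o(1)\le L+o(1).
\]
On the other hand, \eqref{eq:Zbeta} implies $\int\phi Q\to0$. By strong monotonicity, $\int_0^T|\xi_t-\bar\xi|^2\pi_t\,dt\to0$ in measure in $\{\phi>0\}$. The same is then true of $Z_\beta-A(\bar\xi)$ and of $\int_0^Tg(|\xi_t|)\pi_t\,dt-g(|\bar\xi|)$. Lemma \ref{lem:closure} gives $\bar\xi\to\nabla W$, and we pass to the limit in \eqref{eq:Zbeta} tested with $\phi$.
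\end{proof}

\subsection{Size of the non-contact set}
For $h:\X\to[-M,M]$ we use the tilted balls
\[
\cO(h,L,r)\coloneqq\Big\{\sfd(x_0,\cdot)+\frac{h-M}L<r\Big\}.
\]
They shrink as $L$ or $h$ increases, and $B_r\subset\cO(h,L,r)\subset B_{r+2M/L}$.

\begin{prop}[Exponential decay]\label{prop:contact}
Let $(\Phi,v)$ be a regular pair with $|v|\le M$, and with $|\Delta_\Phi v|\le\lambda$ in $B_R$. Let $0\le\ell<L$, $L\ge16M/R$ and $r\le3R/8$. Suppose that $|v-h|\le\eps$ in $\cO(h,L,r)$, where $\eps>0$ and $h:\X\to[-M,M]$ is $\ell$-Lipschitz. Let $\tau\le R/2$ satisfy
\begin{equation}\label{eq:tau}
\tau\,\bb(\ell,L)\ge3\eps,\qquad4\lambda\tau\le g(L),\qquad4K^-\tau^2\le1 .
\end{equation}
Then there is an $L$-Lipschitz function $W:\X\to[-M,M]$ such that
\begin{equation}\label{eq:decay}
\mm\big(\{W\ne v\}\cap\cO(W,L,r-s)\big)\le2^{2-s/(16\tau)}\,\mm(B_R)\qquad\text{for all }s\ge3\tau .
\end{equation}
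If $\mm(\X)<\infty$ and the bounds on $\Delta_\Phi v$ and $v-h$ hold in all of $\X$, then \eqref{eq:tau} implies that $v$ is $L$-Lipschitz.
\end{prop}

\begin{proof}
\noindent 1. \emph{The envelope}: Define $\omega$ by $\omega(0)=0$ and $g(\omega'(t))=g(L)(1-t/\tau)$, up to the time $T\le\tau$ at which $\omega'=\ell$. Continue it with slope $\ell$ after $T$. By Fubini's theorem,
\[
\omega(T)-\ell T=\tau\,\bb(\ell,L)\ge3\eps .
\]
Set $\tilde v=(h-\eps)\vee v\wedge(h+\eps)$ and $W(x)=\sup_y\{\tilde v(y)-\omega(\sfd(x,y))\}$. Then $W$ is $L$-Lipschitz and $-M\le\tilde v\le W\le M$. We have $\tilde v(y)\le\tilde v(x)+\ell\,\sfd(x,y)+2\eps$, so points with $\sfd(x,y)\ge T$ do not affect the supremum.

Let $\Gamma=\sfd(x_0,\cdot)+(\tilde v-M)/L$ and $O=\{\Gamma<r-3\tau\}$. The function defining $\cO(h,L,r)$ is $2$-Lipschitz and differs from $\Gamma$ by at most $\eps/L\le\tau/3$. Hence closed balls of radius $\tau$ centred in $O$ lie in $\cO(h,L,r)\subset B_{R/2}$, where $\tilde v=v$. In $O$, therefore, $W$ is the function of Lemma \ref{lem:gain} with $\kappa=g(L)/\tau$, and $G_T\le G_0=v$.

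Set $\zeta=W-v$ and $J=A(\nabla W)-A(\nabla v)$. Lemma \ref{lem:gain} and \eqref{eq:tau} give
\[
-\int\la J,\nabla\phi\ra\ge\frac{g(L)}{4\tau}\int\phi\qquad\text{for }\phi=\eta\,\big((n\zeta-1)_+\wedge1\big),
\]
where $0\le\eta\in\LIP_{bs}(\X)$ vanishes outside $O$. Since $\la J,\nabla\zeta\ra\ge0$, letting $n\to\infty$ yields
\begin{equation}\label{eq:flux}
\frac{g(L)}{4\tau}\int_{\{\zeta>0\}}\eta\le-\int_{\{\zeta>0\}}\la J,\nabla\eta\ra .
\end{equation}
Under the global assumptions, \eqref{eq:flux} holds for all $0\le\eta\in\LIP_{bs}(\X)$. Letting $\eta\uparrow1$ with $\|\nabla\eta\|_\infty\to0$, we get $W=v$. This proves the last assertion.

\smallskip\noindent 2. \emph{Decay}: The tilt in $\Gamma$ makes large values of $w=|\nabla v|$ harmless. Indeed, a.e.\ in $O$,
\[
\la J,\nabla\Gamma\ra\le g(L)\Big(1+\frac wL\Big)+g(w)\Big(1-\frac wL\Big)=2g(L)-\big(g(w)-g(L)\big)\Big(\frac wL-1\Big)\le2g(L).
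\]
Let $\mu(t)=\mm(\{\zeta>0,\ \Gamma<t\})$ for $t\le r-3\tau$. Choosing $\eta=(t-\Gamma)_+$ in \eqref{eq:flux}, we obtain $\int_{-\infty}^t\mu(t')\,dt'\le8\tau\mu(t)$. Hence $\mu(t-16\tau)\le\mu(t)/2$. Iterating this proves \eqref{eq:decay}, because $\cO(W,L,r-s)\subset\{\Gamma<r-s\}$.
\end{proof}

\subsection{From measure to uniform estimates}
This is the only place where the dimension enters. Let $\X$ be $\RCD(K,N)$ with $1<N<\infty$, let $R\le1$, and normalize $\mm(B_{2R})=1$. The Sobolev--Poincar\'e inequality with exponents $(\frac N{N-1},1)$ \cite{Rajala,HK} and H\"older's inequality give
\begin{equation}\label{eq:FK}
\int\phi\le C_S\,\mm(\{\phi>0\})^{1/N}\int|\nabla\phi|
\end{equation}
for all Lipschitz $\phi\ge0$ vanishing outside $B_R$ with $\mm(\{\phi>0\})\le1/2$. Here $C_S=C_S(K,N)$.

\begin{lemma}\label{lem:sup}
There is $C_*=C_*(K,N)$ with the following property. Let $(\Phi,v)$ be a regular pair with $|v|\le M$, and with $|\Delta_\Phi v|\le\lambda$ in $B_R$. Let $h:\X\to[-M,M]$ be $\ell$-Lipschitz, with $\ell\ge M$. Suppose that $C_*\rho\le1$, $C_*\lambda\rho\le g(\ell)$, $B_{\sqrt\rho}(x)\subset B_R$ and
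\[
\mm\big(B_{\sqrt\rho}(x)\cap\{|v-h|>\ell\rho\}\big)\le\rho^N .
\]
Then $|v(x)-h(x)|\le C_*\ell\rho$.
\end{lemma}

\begin{proof}
We use Stampacchia's truncation argument. Let $s=16(N+1)C_S\rho$. Assume that $v-h\le\ell\rho+S$ in $B_r(x)$, where $s<r\le\sqrt\rho$ and $S\ge\ell s$. We claim that $v-h\le\ell\rho+S/2$ in $B_{r-s}(x)$.

The function $\psi=h+\ell\rho+\frac Ss(\sfd(x,\cdot)-r+s)_+$ is $\ell'$-Lipschitz, with $\ell'=2S/s\ge\ell$. For $k>0$ let $\phi_k=(v-\psi-k)_+$ in $B_r(x)$, extended by zero. It is Lipschitz, and $\mu(k)\coloneqq\mm(\{\phi_k>0\})\le\rho^N$. Testing with $\phi_k$,
\[
g(\ell')\int_{\{\phi_k>0\}}(w-\ell')\le\int_{\{\phi_k>0\}}g(w)(w-\ell')\le\lambda I(k),\qquad I(k)\coloneqq\int\phi_k .
\]
Hence $\int|\nabla\phi_k|\le2\ell'\mu(k)+\lambda I(k)/g(\ell)$. If $C_*\ge2C_S$, then \eqref{eq:FK} gives $I\le4C_S\ell'\mu^{1+1/N}$. Since $I'=-\mu$, integrating this differential inequality shows that $I$ vanishes at $k=4(N+1)C_S\ell'\rho=S/2$. This proves the claim.

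We start from $S=2\ell$ and $r=\sqrt\rho$. After at most $\log_2(4/s)$ steps we reach $S<\ell s$, and $s\log_2(4/s)<\sqrt\rho$ if $C_*$ is large. Thus $v(x)-h(x)\le\ell(\rho+s)$. The same argument applies to $-v$ and $-h$.
\end{proof}

\section{Arbitrary Convex Integrands}

From now on $\Phi$ is a general convex function. If $\Phi_n'\to g$ pointwise, then the quantities $\bb(\ell,L)$ of $\Phi_n$ converge to those of $\Phi$, by dominated convergence.

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Apply Proposition \ref{prop:approx} with $\lambda=g(L)/(16\tau)>\|f\|_\infty$. Along a subsequence, $v_n\to u$ a.e.\ in $B_R$ (respectively in $\X$). For $n$ large, $(\Phi_n,v_n)$ satisfies \eqref{eq:tau} with $h=0$, $\ell=0$, $\eps=M$, and $2\lambda$ in place of $\lambda$. The last assertion of Proposition \ref{prop:contact} then gives ii).

For i), note that $L\ge\bb(L)\ge16M/R$, and take $r=3R/8$ and $s=R/8$ in \eqref{eq:decay}. The resulting functions $W_n$ converge pointwise, along a subsequence, to an $L$-Lipschitz function. Fatou's lemma gives the claimed bound.

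Suppose now that \eqref{eq:G} fails. Then $g_\infty=\sup g$ and $\int_0^\infty(g_\infty-g)\,dt=\lim(tg-\Phi)$ are finite. The function $\gamma(s)=\inf\{t:g(t)\ge s\}$ is thus integrable on $(0,g_\infty)$, and $s$ is a subgradient of $\Phi(|\cdot|)$ at $\gamma(s)$. We distinguish two cases.
\begin{itemize}
\item[--] If $g<g_\infty$ everywhere, let $\sigma(x)=g_\infty(1-|x|)$ and $u'=\gamma(\sigma)$.
\item[--] If $g=g_\infty$ on $[t_1,\infty)$, let $\sigma(x)=g_\infty\min\{1,2-2|x|\}$. Set $u'=\gamma(\sigma)$ for $|x|>1/2$, and $u'=t_1+|x|^{-1/2}$ for $|x|<1/2$.
\end{itemize}
In both cases $u'$ is integrable and unbounded, $f\coloneqq\sigma'$ is bounded, and $\sigma(\pm1)=0$. Hence
\[
\int_{-1}^1\big(\Phi(|u'+\phi'|)-\Phi(u')\big)dx\ge\int_{-1}^1\sigma\phi'\,dx=-\int_{-1}^1f\phi\,dx
\]
for every $\phi\in H^{1,1}$, so $u$ is a minimizer.
\end{proof}

\section{Local Lipschitz Regularity}

\begin{proof}[Proof of Theorem \ref{thm:main}]
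Normalize $\mm(B_{2R})=1$ and write $\ee=\ee(\ell)$. Constants, and the meaning of ``small'', depend only on $K,N,q,R,M,C_f$.

\smallskip\noindent 1. \emph{Choice of the slopes}: Choose $\alpha\in(0,1]$ such that $S=\{t\in[\ell,2\ell]:a(t)\ge\alpha\}$ satisfies $\alpha(|S|/\ell)^2\ge\ee/2$. Let $\ell_0=0$, and choose $\ell=\ell_1<\ell_2<\dots\le2\ell$ with
\[
|S\cap[\ell_j,\ell_{j+1}]|=\sigma_j\coloneqq2^{-j}|S|,\qquad j\ge1 .
\]
For $t\in[\ell_j,\ell_{j+1}]$ we have $\log(g(\ell_{j+1})/g(t))\ge\frac\alpha{2\ell}|S\cap[t,\ell_{j+1}]|$. This is at least $\alpha\sigma_j/(4\ell)$ for $t$ in an interval of length $\sigma_j/2$. Hence
\begin{equation}\label{eq:bj}
\bb(\ell_j,\ell_{j+1})\ge\frac{\alpha\sigma_j^2}{16\ell}\ge\frac{4^{-j}\,\ell\,\ee}{32},\qquad j\ge1 .
\end{equation}

\smallskip\noindent 2. \emph{Choice of the scales}: Let $\Theta(z)=C_1z^{q/N}$ if $q<\infty$, and $\Theta(z)=C_1e^{-1/(C_1z)}$ if $q=\infty$. We fix $C_1$ so large that, for all $z>0$,
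\begin{equation}\label{eq:Theta}
2(16C_fz)^q+2^{2-R/(512z)}\le\tfrac14\Theta(z)^N,
\end{equation}
the first term being omitted if $q=\infty$. With $C_2=256C_*$, define
\[
z_0=\frac{4M}{\bb(\ell)},\qquad\rho_{j+1}=\Theta(z_j),\qquad z_{j+1}=\frac{C_2\,8^{j+1}}{\ee}\,\rho_{j+1}.
\]
If $C$ in \eqref{eq:criterion} is large, then $z_0$ is small, because $\ee\le1$. We check that $(z_j)$ is also decreasing. If $q<\infty$, put $\vartheta=q/N>1$. Then $z_0^{\vartheta-1}/\ee$ is small, and induction gives $z_{j+1}\le8^{-1/(\vartheta-1)}z_j$. If $q=\infty$, then $e^{-1/(2C_1z_0)}\le\ee^2$, and so $z_1\le C'\ee z_0^2$. As $\Theta(z)\le C'z^2$, the same induction applies from $j=1$ with $\vartheta=2$.

It follows that $\rho_{j+1}\le\rho_j\le8^{-j}z_0$ for $j\ge1$. Finally, set
\[
\tau_j=2^{-j}z_j,\qquad s_j=2^{-j}R/32,\qquad r_0=3R/8,\qquad r_{j+1}=r_j-2s_j\ge R/4 .
\]
Since $z_0$ is small, we have $\ell\ge\bb(\ell)\ge16M/R$, and
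\[
3\tau_j\le s_j,\qquad2\sqrt{\rho_j}\le s_j,\qquad C_*\rho_j\le1,\qquad4K^-\tau_j^2\le1,\qquad16C_f\tau_j<1 .
\]

\smallskip\noindent 3. \emph{Iteration}: Let $h_0=0$. For $j\ge1$ we construct $\ell_j$-Lipschitz functions $h_j:\X\to[-M,M]$ such that
\begin{equation}\label{eq:induction}
\mm\big(\cO(h_j,\ell_j,r_j)\cap\{|u-h_j|>\ell\rho_j/2\}\big)\le\rho_j^N/2 .
\end{equation}
Suppose that $h_j$ is given, $j\ge0$. Apply Proposition \ref{prop:approx} with $\lambda_j=g(\ell)/(16\tau_j)$, and let $v=v_n$ with $n$ large, depending on $j$. By \eqref{eq:Theta},
\begin{equation}\label{eq:vu}
\mm\big(B_R\cap\{|v-u|>\ell\rho_{j+1}/2\}\big)+2^{2-s_j/(16\tau_j)}\le\rho_{j+1}^N/2 .
\end{equation}
We claim that
\[
|v-h_j|\le\eps_j\quad\text{in }\cO(h_j,\ell_{j+1},r_j-s_j),\qquad\text{where }\eps_0=M\text{ and }\eps_j=2C_*\ell\rho_j\text{ for }j\ge1 .
\]
This is clear for $j=0$. For $j\ge1$, balls of radius $\sqrt{\rho_j}$ centred in this set lie in $\cO(h_j,\ell_j,r_j)$. There $\{|v-h_j|>\ell_j\rho_j\}$ has measure at most $\rho_j^N$, by \eqref{eq:induction} and \eqref{eq:vu}. Moreover $\tau_j\ge C_2\rho_j$, so $2C_*\lambda_j\rho_j\le g(\ell)/2$. The claim follows from Lemma \ref{lem:sup}.

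By \eqref{eq:bj} and the choice of $z_0$ and $C_2$, we have $\tau_j\bb(\ell_j,\ell_{j+1})\ge4\eps_j$ for all $j\ge0$. Also $8\lambda_j\tau_j=g(\ell)/2$. For $n$ large, Proposition \ref{prop:contact} therefore applies to $(\Phi_n,v)$, with slopes $\ell_j<\ell_{j+1}$, $r=r_j-s_j$ and $\tau=\tau_j$. We let $h_{j+1}=W$. Then \eqref{eq:decay} with $s=s_j$, together with \eqref{eq:vu}, gives \eqref{eq:induction} for $j+1$.

All the sets $\cO(h_j,\ell_j,r_j)$ contain $B_{R/4}$. So in this ball $u$ is the limit in measure of the $2\ell$-Lipschitz functions $h_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Increasing $N$ slightly, we can assume $N>1$. In cases i) and ii) we can also assume $q<\infty$. Since $g$ is non-decreasing, one constant $C_f$ works for all large $\ell$. It is thus enough to check that, for any given $C$, \eqref{eq:criterion} holds for arbitrarily large values of $\ell$. We shall use that
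\begin{equation}\label{eq:blower}
\bb(\ell)\ge s\mu/2\qquad\text{if }s\le\ell,\quad0<\mu\le1\quad\text{and}\quad\log\big(g(\ell)/g(s)\big)\ge\mu .
\end{equation}

In case i), $\ee(\ell)\ge c'\ell^{-\theta}$, and \eqref{eq:blower} with $s=\ell/2$ gives $\bb(\ell)\ge c'\ell^{1-\theta}$. Hence $\ee(\ell)\bb(\ell)^{q/N-1}\ge c''\ell^{(1-\theta)q/N-1}\to\infty$.

In the other cases $g$ is unbounded. Since $\sum j^{-2}<\infty$, there are arbitrarily large $s=2^j$ with
\[
\log\big(g(2s)/g(s)\big)\ge2\mu,\qquad\mu\coloneqq(\log s)^{-2}.
\]
If $a(t)\ge e^{-t^\gamma}$, take $\ell=2s$. Then $\bb(\ell)\ge s\mu/2$ and $\ee(\ell)\ge e^{-(4s)^\gamma}$, which suffices.

Suppose instead that $g$ is locally absolutely continuous and $a\le\Lambda_s$ in $[s,4s]$. Choose $\ell\in[s,2s]$ with $\log(g(\ell)/g(s))=\mu$. Again $\bb(\ell)\ge s\mu/2$, and
\[
\mu\le\int_\ell^{2\ell}a(t)\frac{dt}t\le\frac\mu2+\frac{\Lambda_s}\ell\,|\{t\in[\ell,2\ell]:a(t)\ge\mu/2\}| .
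\]
So $\ee(\ell)\ge\mu^3/(8\Lambda_s^2)$. This gives the first condition in \eqref{eq:criterion} if $\Lambda_s$ is bounded, and the second if $\Lambda_s=e^{(4s)^\gamma}$.
\end{proof}

\section{Proof of Proposition \ref{prop:approx}}\label{sec:approx}

Write $E(z)=\int_\X\Phi(|\nabla z|)$ and $S_t=e^{-K^-t}\PP_t$. By \ref{R2} and Jensen's inequality, $E(S_tz)\le E(z)$. It follows that
\begin{equation}\label{eq:lsc}
E(z)\le\liminf_nE(z_n)\qquad\text{if }z_n,z\in H^{1,1}(\X)\text{ are uniformly bounded and }z_n\to z\text{ in }L^1 .
\end{equation}
Indeed $S_tz_n\to S_tz$ in $W^{1,2}$, so $E(S_tz)\le\liminf E(z_n)$ by Fatou's lemma, and we let $t\to0$.

Fix $\eps\in(0,1)$ and let $B$ be the closure of $B_R$. The global case is obtained below by taking $B=\X$ and $\chi_1=\chi_2=1$.

\smallskip\noindent 1. \emph{Extension}: Let $\chi_1,\chi_2$ be Lipschitz cut-off functions, with $\chi_1=1$ in $B_{3R/2}$ and supported in $B_{7R/4}$, and with $\chi_2=1$ in $B$ and supported in $B_{4R/3}$. Set
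\[
\bar u=(-M\chi_1)\vee u\wedge(M\chi_1),\qquad\psi=\bar u\vee\big((2M+1)\chi_2-M\big).
\]
Both functions belong to $H^{1,1}(\X)$ and, by locality, have finite energy. Moreover $\psi\ge\bar u+1$ in $B$, and $\psi=\bar u$ outside $B_{4R/3}$. The minimality of $u$ gives
\begin{equation}\label{eq:min}
E(\bar u)\le E(z)+\int f(z-\bar u)\qquad\text{for all }z\in H^{1,1}(\X)\text{ with }\bar u\le z\le\psi .
\end{equation}
The functions $u_n=S_{1/n}\bar u$ are Lipschitz, belong to $W^{1,2}\cap H^{1,1}$ and converge to $\bar u$ in $L^1$. They satisfy $|u_n|\le M$ and $E(u_n)\le E(\bar u)$.

\smallskip\noindent 2. \emph{Penalized problems}: Fix $n$, and choose $\sigma\in(0,1/n]$ with $\sigma\|\nabla u_n\|_2^2\le1/n$ and $2\sigma M\le\lambda$. Let $\varrho_k$ be a smooth probability density supported in $(1,1+1/k)$, and set
\[
g_k(t)=\sigma t+\int st\,\Psi\big((st\vee k^{-1})\wedge k\big)\varrho_k(s)\,ds .
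\]
The primitive $\Phi_k$ of $g_k$ is regular, and $g_k(t)\to g(t)+\sigma t$ for $t>0$. Denote its energy by $E_k$. Let $\Lambda=\lambda+n\,(1\wedge\sfd(\cdot,B))$ and $\mathcal T(s)=(-1)\vee(s/\eps)\wedge1$. The direct method gives a solution $v_k\in W^{1,2}(\X)$ of
\begin{equation}\label{eq:penalized}
\Delta_{\Phi_k}v_k=\Lambda\,\mathcal T(v_k-u_n)+\sigma(v_k-u_n),
\end{equation}
with $E_k(v_k)+\frac\sigma2\|v_k-u_n\|_2^2\le E_k(u_n)$. Testing with $(\pm v_k-M)_+$ shows that $|v_k|\le M$. Hence $|\Delta_{\Phi_k}v_k|\le2\lambda$ in $B$, and $(\Phi_k,v_k)$ is a regular pair by Lemma \ref{lem:bochner}-iii).

\smallskip\noindent 3. \emph{Letting $k\to\infty$}: Let $\phi_{n,k}=(v_k-u_n-\eps)_+\wedge\eps$. Where its gradient is non-zero, $\nabla(u_n+\phi_{n,k})=\nabla v_k$. Testing \eqref{eq:penalized} with $\phi_{n,k}$ and using convexity, we thus get
\[
E_k(u_n+\phi_{n,k})+\int\Lambda\phi_{n,k}\le E_k(u_n).
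\]
The right-hand side tends to $E(u_n)+\frac\sigma2\|\nabla u_n\|_2^2$, because $|\nabla u_n|\in L^1\cap L^\infty$. So the $\phi_{n,k}$ are bounded in $W^{1,2}$, and the sets $\{\phi_{n,k}>0\}$ have bounded measure. A subsequence converges weakly in $W^{1,2}$ to some $\phi_n\in H^{1,1}(\X)$, with $0\le\phi_n\le\eps$. The $\Phi_k$ are convex, non-decreasing, and converge locally uniformly to a function larger than $\Phi$. Weak lower semicontinuity therefore gives
\begin{equation}\label{eq:phin}
E(z_n)+\int\Lambda\phi_n\le E(\bar u)+1/n,\qquad z_n\coloneqq u_n+\phi_n .
\end{equation}

\smallskip\noindent 4. \emph{Letting $n\to\infty$}: By \eqref{eq:phin} and the choice of $\Lambda$, $\phi_n\to0$ in $L^1(\X\setminus B)$. Set $\tilde z_n=\bar u\vee z_n\wedge\psi$. Then, in $L^1$,
\[
z_n\wedge\bar u\to\bar u,\qquad z_n\vee\psi\to\psi,\qquad\tilde z_n-\bar u-\mathbf 1_B\phi_n\to0 .
\]
At each point, $z_n\wedge\bar u$, $\tilde z_n$ and $z_n\vee\psi$ are a rearrangement of $\bar u$, $z_n$ and $\psi$. By locality,
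\[
E(z_n\wedge\bar u)+E(\tilde z_n)+E(z_n\vee\psi)=E(\bar u)+E(z_n)+E(\psi).
\]
So \eqref{eq:lsc} yields $E(\tilde z_n)\le E(z_n)+o(1)$. Combining this with \eqref{eq:min} and \eqref{eq:phin},
\[
\lambda\int_B\phi_n\le\int_B|f|\phi_n+o(1)\le\|f\|_q\,\eps^{1/q}\Big(\int_B\phi_n\Big)^{1-1/q}+o(1).
\]
Hence $\limsup_n\int_B\phi_n\le\eps(\|f\|_q/\lambda)^q$. On the other hand, $\eps\,\mm(B\cap\{v_k-u_n\ge2\eps\})\le\int_B\phi_{n,k}$. The same argument applies to $-u$ and $-v_k$, along a further subsequence. Taking first $n$ and then $k$ large, we obtain
\[
\mm\big(B\cap\{|v_k-u|>3\eps\}\big)\le2\big(\|f\|_q/\lambda\big)^q+\eps .
\]
Since $\eps$, $\sigma$ and $1/k$ can be made arbitrarily small, the proposition follows. \qed

\end{document}
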